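# VLBI DELAY AND LIGHT DEFLECTION TO ALL ORDERS IN THE FIELD OF A ROTATING, NON-SPHERICAL BODY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The gravitational delay in Very Long Baseline Interferometry (VLBI) is equivalent to the deflection of light at first order in $G$ and for a short baseline. We extend this relation to all orders in $G$, to any baseline, and to the stationary weak field of a body of any shape and spin. Up to an explicitly bounded error, the delay at a station is the straight-line delay at a displaced station, plus half the distance to the body times the squared deflection. The bound does not depend on distance or elongation, and it holds for every image, including on caustics. For stations near the Earth, the displaced station follows from a short iteration. For the Sun and Jupiter, described by their mass, spin and quadrupole, the propagation error is below 0.23 fs on any ground baseline and below 8.1 fs on near-Earth space baselines, even for grazing rays.

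## 1. INTRODUCTION

VLBI measures the difference between the times at which a wave front reaches two stations. Titov & Girdiuk (2015a, b) showed that the relativistic part of this difference is linked to the deflection angle $\alpha$ by

$$\tau_{grav}+\tau_{coord}\approx\alpha\,\frac bc\,\sin\varphi\cos A. \tag{1}$$

Here $b$ is the baseline length, $\varphi$ is the angle between the baseline and the source, and $A$ is the angle on the sky between the projected baseline and the direction to the body. The term $\tau_{coord}$ comes from the transformation to the geocentric frame. They also gave corrections quadratic in $b$. Their result is of first order in $G$ and concerns a point mass.

Higher orders contain *enhanced* terms, which grow with the distance of the observer (Ashby & Bertotti, 2010; Klioner & Zschocke, 2010). The conventional VLBI model keeps the first of these (Petit & Luzum, 2010), and Soffel et al. (2017) extend that model with multipole terms. For a spherical body the travel time is known to order $G^3$ (Linet & Teyssandier, 2013), and the leading enhanced terms have been summed (Zschocke, 2011; Linet & Teyssandier, 2016). For a non-spherical body, all multipoles are known at order $G$ (Kopeikin, 1997; Zschocke, 2026), and the quadrupole at order $G^2$ (Zschocke, 2022, 2025). The closest work is that of Teyssandier (2022), who treats spin and multipoles to first order about the exact rays of the monopole. As far as we know, none of these works bounds the sum of the omitted orders.

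We give a formula that sums the enhanced terms of all orders, including those non-linear in the multipoles, and we prove a bound on everything it omits. We use the variables of Kustaanheimo & Stiefel (1965). The function that we minimise is a finite-distance analogue of the Fermat potential of lens theory (Schneider, 1985; Blandford & Narayan, 1986).

## 2. DELAY VS DEFLECTION AT ALL ORDERS

Place the body at the origin and put $m=GM/c^2$ and $k=(1+\gamma)m\ge0$. Let $\vec s$ be the unit vector towards the source and $\vec e=-\vec s$. Write $r=|\vec x|$, $z=\vec e\cdot\vec x$ and $u=r-z=r(1-\cos\theta)$, where $\theta$ is the elongation.

In a stationary metric we normalise the wave covector to $(-1,\vec p)$. The *deflection vector* is $\vec q=\vec p-\vec e$. To lowest order its transverse part has length $\alpha$. After multiplication by a positive function, the exact null condition reads

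$$r(|\vec p|^2-1)=2k+h(\vec x,\vec p). \tag{2}$$

The function $h$ holds everything beyond the first-order monopole: multipoles, spin, and all non-linear and anisotropic terms of the metric.

We consider a ray that comes from infinity with $\vec q\to0$ and stays at $r\ge d$ until it reaches the station. We assume that, for $r\ge0.9d$ and $|\vec q|\le0.01$, the function $h$ is smooth and satisfies

$$|\partial_x^{\,i}\partial_p^{\,j}h|\le\frac{i!\,\varepsilon}{r^{1+i}}\qquad(i+j\le2) \tag{3}$$

in the operator norm. Such a constant $\varepsilon$ exists whenever the metric differs from the isotropic first-order monopole metric by $O(r^{-2})$, with the corresponding decay of two derivatives. For grazing rays the exterior field is continued inwards to $0.9d$. We also assume a weak field:

$$\mu=\frac kd+\frac{3\varepsilon}{d^2}\le10^{-4}. \tag{4}$$

The arrival time is $(z+W)/c$, where $dW=\vec q\cdot d\vec x$ along the ray. As in the conventional model, the incoming wave is normalised by $W+k\ln u\to0$ at the source end. For two stations,

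$$c\,\tau_{grav}=W(\vec x_2)-W(\vec x_1). \tag{5}$$

The usual straight-line approximation to $W$ is

$$W_1(\vec x)=-k\ln u+\int_0^\infty\frac{h(\vec x+\sigma\vec s,\vec e)}{2|\vec x+\sigma\vec s|}\,d\sigma. \tag{6}$$

We write transverse components as complex numbers, with $a\cdot a'=\mathrm{Re}(\bar aa')$, and represent a point by $\zeta=(v,w)\in\mathbb C^2$:

$$x_\perp=vw,\qquad |v|^2=r-z,\qquad |w|^2=r+z. \tag{7}$$

The pair is fixed up to the rotation $(e^{\mathrm i\chi}v,e^{-\mathrm i\chi}w)$, on which no result depends. Put $\omega=|\zeta|=\sqrt{2r}$. The Jacobian $K(\zeta)=\partial\vec x/\partial\zeta$ is linear in $\zeta$ and satisfies $KK^T=\omega^2I$. The momenta $\Pi=(P,Q)=K^T\vec q$ are

$$P=\bar wq_\perp-vq_z,\qquad Q=\bar vq_\perp+wq_z. \tag{8}$$

The *displaced station* $\vec X$ is the point with variables $(\tilde v,w)$, where

$$\tilde v=v-P/2. \tag{9}$$

It has the same $r+z$ as the real station, and $X_\perp=x_\perp+\frac12[q_zx_\perp-(r+z)q_\perp]$.

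**Theorem 1.** *Under (3) and (4), for every such ray,*

$$\Big|W(\vec x)-W_1(\vec X)-\tfrac12r|\vec q|^2\Big|\le\frac{9\mu\varepsilon}{d}, \tag{10}$$

$$\Big|\vec q-\frac{K(\zeta)}{2r}\,\nabla_\zeta W_1(\tilde v,w)\Big|\le\frac{25\mu\varepsilon}{d^2}. \tag{11}$$

Equation (10) gives the delay in terms of the deflection, and (11) is a lens equation for the deflection. Neither requires the ray to be unique or the station to be away from a caustic.

To predict both quantities from the position alone, define

$$\Phi(y)=|y-v|^2+W_1(y,w),\qquad y_0=v,\qquad y_{N+1}=v-\tfrac12\nabla_vW_1(y_N,w). \tag{12}$$

**Theorem 2.** *Suppose also that $\Lambda=\mu r/d\le1/200$. Then $y_N$ converges to a local minimum $y_*$ of $\Phi$, and $\widehat W(\vec x)=\Phi(y_*)$ satisfies*

$$|W-\widehat W|\le\frac{9\mu\varepsilon}{d},\qquad|\vec q-\nabla\widehat W|\le\frac{26\mu\varepsilon}{d^2},\qquad 0\le\Phi(y_N)-\widehat W\le\mu d\,(3.1\Lambda)^{2N+1}. \tag{13}$$

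Applying (10) at two stations gives our main relation, valid for a baseline of any length:

$$\boxed{\;c\,\tau_{grav}=W_1(\vec X_2)-W_1(\vec X_1)+\tfrac12\big(r_2|\vec q_2|^2-r_1|\vec q_1|^2\big)+\delta,\qquad|\delta|\le\frac{18\mu\varepsilon}{d}\;} \tag{14}$$

Under the hypothesis of Theorem 2, the same bound holds for $\widehat W(\vec x_2)-\widehat W(\vec x_1)$. If that hypothesis holds along the baseline and one smooth wave front sweeps it, then $\nabla W=\vec q$ there. Integrating the second inequality of (13) then gives

$$\big|c\,\tau_{grav}-\widehat W(\vec x_2)+\widehat W(\vec x_1)\big|\le\frac{\mu\varepsilon}{d}\,\min\Big(18,\ \frac{26\,b}{d}\Big). \tag{15}$$

At first order in $G$, for a point mass, $\vec q=-k(\vec x/r+\vec s)/u$. For a short baseline, $c\,\tau_{grav}\approx\vec q\cdot\vec b$. The longitudinal part $-k(\vec b\cdot\vec s)/r$ cancels $c\,\tau_{coord}$, and the transverse part is (1).

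## 3. DERIVATION

Increasing $d$ preserves the hypotheses and lowers the bounds. We may therefore take $d$ to be the least distance of the ray from the origin, and use it as the unit of length. Then $\mu=k+3\varepsilon$.

### 3.1. Equations of the ray

Let $\Sigma(v,w)=(-v,w)$. From (8),

$$|\Pi|^2=2r|\vec q|^2,\qquad \Pi\cdot\Sigma\zeta=2rq_z,\qquad \Pi\cdot d\zeta=\vec q\cdot d\vec x,\qquad \mathrm{Im}(\bar vP)=\mathrm{Im}(\bar wQ).$$

With $g(\zeta,\Pi)=h(\vec x,\vec e+K\Pi/\omega^2)$, condition (2) becomes

$$H=\Pi\cdot\Sigma\zeta+\tfrac12|\Pi|^2-2k-g=0.$$

This Hamiltonian is invariant under the rotation by $\chi$. Its flow therefore preserves $\mathrm{Im}(\bar vP)=\mathrm{Im}(\bar wQ)$ and projects onto the rays. This is the standard Kustaanheimo–Stiefel reduction (Stiefel & Scheifele, 1971).

Let $\lambda$ be the parameter of the flow, with $\lambda=0$ at the least distance and $\lambda=L\ge0$ at the station. The source is at $\lambda=-\infty$. Put

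$$\tilde\zeta=(\tilde v,\tilde w)=\zeta+\tfrac12\Sigma\Pi,\qquad f=\nabla_\zeta g,\qquad a=\tfrac12\Sigma f-\nabla_\Pi g.$$

Hamilton's equations give

$$\dot\zeta=\Sigma\zeta+\Pi-\nabla_\Pi g,\qquad\dot\Pi=-\Sigma\Pi+f,\qquad\dot{\tilde\zeta}=\Sigma\tilde\zeta+a. \tag{16}$$

The condition $H=0$ and the conserved constraint combine into

$$\bar{\tilde v}P=\bar{\tilde w}Q-2k-g. \tag{17}$$

Straight lines along $\vec e$ are the curves $e^{\sigma\Sigma}\zeta$, and on them $dz=2r\,d\sigma$. Hence

$$W_1(v,w)=-k\ln|v|^2+\int_{-\infty}^0g(e^{\sigma\Sigma}\zeta,0)\,d\sigma. \tag{18}$$

### 3.2. Bounds on $g$

For a variation of $Z=(\zeta,\Pi)$, use the norm $\|\delta Z\|=2|\delta\zeta|+|\delta\Pi|$. We claim that, for $r\ge0.9$ and $|\Pi|\le0.01\omega$,

$$|g|\le2\varepsilon\omega^{-2},\qquad\|g'\|\le2.01\,\varepsilon\omega^{-3},\qquad\|g''\|\le5.1\,\varepsilon\omega^{-4}. \tag{19}$$

To see this, write $\vec q=K(\zeta/\omega^2)\Pi$. The inversion $\zeta/\omega^2$ has first and second derivatives of norm $\omega^{-2}$ and $2\omega^{-3}$. Put $\xi=|\delta\zeta|/\omega$ and $\eta=|\delta\Pi|/\omega$, with primes for a second variation. Then

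$$|\delta\vec x|\le2r\xi,\quad|\delta\vec q|\le\eta+0.01\xi,\quad|\delta\delta'\vec x|\le2r\xi\xi',\quad|\delta\delta'\vec q|\le\xi\eta'+\xi'\eta+0.02\,\xi\xi'.$$

By (3) and the chain rule,

$$|\delta g|\le\frac\varepsilon r(2.01\xi+\eta),\qquad|\delta\delta'g|\le\frac\varepsilon r\big[10.07\,\xi\xi'+3.01(\xi\eta'+\xi'\eta)+\eta\eta'\big].$$

The last bracket is at most $2.52(2\xi+\eta)(2\xi'+\eta')$. Since $r=\omega^2/2$, this proves (19). In particular $|f|,|a|\le4.02\,\varepsilon\omega^{-3}$.

### 3.3. Estimates along the ray

Put $\Omega(\lambda)=(e^{2\lambda}+e^{-2\lambda})^{1/2}$. We shall use the following integrals over the real line:

$$\int\frac{e^{\pm\sigma}}{\Omega^3}\,d\sigma=\frac12,\qquad\int\frac{d\sigma}{\Omega^2}=\frac\pi4,\qquad\int\frac{d\sigma}{\Omega^4}=\frac14,\qquad\int\frac{e^{-2\sigma}}{\Omega^4}\,d\sigma=\frac\pi8.$$

We also need

$$\int_{-\infty}^\lambda\frac{e^{\sigma}}{\Omega^3}\,d\sigma=\frac12\Big(1-\frac{e^{-\lambda}}{\Omega}\Big)\le\frac{e^\lambda}{2\Omega},\qquad\int_\lambda^\infty\frac{e^{-\sigma}}{\Omega^3}\,d\sigma\le\frac{e^{-\lambda}}{2\Omega}. \tag{20}$$

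Assume for the moment that $|\Pi|\le10^{-3}\omega$ along the ray. Since $\omega^2\ge2$, we have $|a|\le5\times10^{-5}$.

At $\lambda=0$ we have $\omega^2=2$ and $\zeta\cdot\dot\zeta\le0$, with equality if $L>0$. By (16), $|w|^2-|v|^2\le2.1\times10^{-3}$ there, and the same bound holds for the absolute value if $L>0$. For all $\lambda\le L$ it follows that

$$|e^{\lambda\Sigma}\zeta(0)|^2=\Omega^2+(|w|^2-|v|^2)_{\lambda=0}\sinh2\lambda\ge(0.9994\,\Omega)^2.$$

Also $|\tilde\zeta(0)-\zeta(0)|\le7.1\times10^{-4}$, and $e^{\lambda\Sigma}$ has norm $e^{|\lambda|}\le\Omega$. Integrating the last equation of (16) gives $|\tilde\zeta-e^{\lambda\Sigma}\zeta(0)|\le7.6\times10^{-4}\,\Omega$. Thus $\omega=O(\Omega)$ and $|\tilde v(0)|\ge0.9986$. With $\beta=4.05\,\varepsilon$,

$$\omega\ge0.998\,\Omega,\qquad|f|,\ |a|,\ 2|\nabla_\Pi g|\le\beta\,\Omega^{-3}. \tag{21}$$

The derivative of $e^\lambda\tilde v$ is $e^\lambda a_v$. So $e^\lambda\tilde v$ has a limit $v_\infty$ at $-\infty$, and

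$$|e^\lambda\tilde v-v_\infty|\le\beta/2,\qquad|e^\lambda\tilde v|,\ |v_\infty|\ge0.998. \tag{22}$$

In the same way, $e^{-\lambda}\tilde w$ and $e^{-\lambda}P$ have finite limits. Since $\vec q\to0$, we have $e^\lambda Q\to0$. Equation (17) then shows that the limit of $e^{-\lambda}P$ is $-2k/\bar v_\infty$. Therefore

$$P=e^\lambda\Big[-\frac{2k}{\bar v_\infty}+\int_{-\infty}^\lambda e^{-\sigma}f_v\,d\sigma\Big],\qquad Q=e^{-\lambda}\int_{-\infty}^\lambda e^\sigma f_w\,d\sigma. \tag{23}$$

With $\nu=2.01k+2.03\varepsilon$, these formulae and (20) give

$$|P|\le\nu e^\lambda,\qquad|Q|\le\frac{\beta}{2\Omega},\qquad|\Pi|\le\nu\Omega\le2.02\,\mu\omega. \tag{24}$$

We can now remove the temporary assumption. It holds strictly near the source end, because $\vec q\to0$. Suppose that it first became an equality at some point. Applying (24) to the part of the ray ending there, whose least distance is no smaller, would contradict (4).

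### 3.4. Comparison with a straight line

The line of sight from the displaced station is $\ell(\lambda)=e^{(\lambda-L)\Sigma}(\tilde v(L),w(L))$. From (16),

$$v-\ell_v=\frac P2-e^{-\lambda}\int_\lambda^Le^\sigma a_v\,d\sigma,\qquad w-\ell_w=-\frac Q2+\frac{e^{\lambda-L}Q(L)}2-e^\lambda\int_\lambda^Le^{-\sigma}a_w\,d\sigma.$$

The first difference is at most $\frac12(\nu+\beta)\Omega$. Since $e^\lambda\Omega$ is increasing, (20) and (24) bound the second by $\beta/\Omega\le\beta\Omega/2$. Hence $|\zeta-\ell|\le(\nu/2+\beta/\sqrt2)\Omega$, and

$$\|Z-(\ell,0)\|\le(2\nu+\sqrt2\beta)\,\Omega\le4.02\,\mu\Omega.$$

On the segment from $Z$ to $(\ell,0)$ we have $\omega\ge0.997\,\Omega$, and (19) applies. It yields

$$|g(Z)-g(\ell,0)|\le8.16\,\mu\varepsilon\,\Omega^{-2},\qquad|f-\nabla_\zeta g(\ell,0)|\le41.6\,\mu\varepsilon\,\Omega^{-3}. \tag{25}$$

### 3.5. Proof of Theorem 1

Put $\Delta=W-\frac14|P|^2+k\ln|\tilde v|^2$. By the normalisation of $W$, it tends to zero at the source end. From (16) and $H=0$,

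$$\dot W=2k+g+\tfrac12|\Pi|^2-\Pi\cdot\nabla_\Pi g,$$

$$\frac{d}{d\lambda}\frac{|P|^2}4=\frac{|P|^2}2+\frac{P\cdot f_v}2,\qquad\frac{d}{d\lambda}\,k\ln|\tilde v|^2=-2k+\frac{2k}{\bar{\tilde v}}\cdot a_v.$$

The terms $\frac12|P|^2$, which grow with distance, cancel exactly. What remains is

$$\dot\Delta=g+\tfrac12|Q|^2-Q\cdot\nabla_Qg+\Big(P+\frac{2k}{\bar{\tilde v}}\Big)\cdot a_v. \tag{26}$$

By (22) and (23), $|P+2k/\bar{\tilde v}|\le0.501\,\beta e^\lambda$. The integrals of the last three terms of (26) therefore add up to at most

$$\Big(\frac\pi{32}+\frac1{16}+0.2505\Big)\beta^2\le6.75\,\varepsilon^2\le2.25\,\mu\varepsilon.$$

By (25), replacing $g(Z)$ with $g(\ell,0)$ changes the integral of the first term by at most $6.41\,\mu\varepsilon$. Using (18), we obtain at the station

$$\big|W-\tfrac14|P|^2-W_1(\tilde v,w)\big|\le8.66\,\mu\varepsilon. \tag{27}$$

Finally, $\frac12r|\vec q|^2-\frac14|P|^2=\frac14|Q|^2\le\beta^2/32\le0.18\,\mu\varepsilon$. This proves (10).

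Differentiating (18) at the displaced station gives

$$\nabla_vW_1=-\frac{2k}{\bar{\tilde v}}+e^L\int_{-\infty}^Le^{-\sigma}\nabla_vg(\ell,0)\,d\sigma,\qquad\nabla_wW_1=e^{-L}\int_{-\infty}^Le^\sigma\nabla_wg(\ell,0)\,d\sigma.$$

We subtract (23) and use (22) and (25):

$$|P-\nabla_vW_1|\le(4.07k+20.8\mu)\,\varepsilon e^L\le24.9\,\mu\varepsilon e^L,\qquad|Q-\nabla_wW_1|\le20.8\,\mu\varepsilon e^{-L}. \tag{28}$$

Thus $|\Pi-\nabla_\zeta W_1|\le25\,\mu\varepsilon\omega$. Applying $K/\omega^2$, which has norm $1/\omega$, proves (11). ∎

### 3.6. Proof of Theorem 2

By (21), $\mu e^{2L}\le2.01\Lambda$. Let $B$ be the disc $|y-\tilde v|\le0.02\,e^{-L}$. It contains $v$, because $|v-\tilde v|\le1.005\,\mu e^L$.

For $y\in B$, the line of sight from $(y,w)$ is within $0.02\,\Omega$ of $\ell$. On that line $\omega\ge0.977\,\Omega$, so $r>0.9$. Also $|y|\ge0.978\,e^{-L}$. Equations (18) and (19) then give, throughout $B$,

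$$|\nabla_v^2W_1|\le(2.1k+8.8\varepsilon)e^{2L}\le6.1\Lambda\le0.031,\qquad|\nabla_v\nabla_wW_1|\le5.6\,\varepsilon. \tag{29}$$

So $\Phi$ is strictly convex on $B$, and the iteration map in (12) has Lipschitz constant at most $3.1\Lambda<0.016$. By (28), it moves $\tilde v$ by at most $12.5\,\mu\varepsilon e^L<10^{-5}e^{-L}$. It therefore maps $B$ into its interior. The iteration converges to its fixed point $y_*$, which minimises $\Phi$ on $B$, and

$$|y_*-\tilde v|\le13\,\mu\varepsilon e^L.$$

We have $\Phi(\tilde v)=\frac14|P|^2+W_1(\tilde v,w)$ and $\nabla\Phi(\tilde v)=\nabla_vW_1-P$. Convexity and (28) give

$$0\le\Phi(\tilde v)-\Phi(y_*)\le325\,\mu^2\varepsilon^2e^{2L}<10^{-3}\mu\varepsilon.$$

Together with (27), this proves the first inequality of (13).

The point $y_*$ depends smoothly on $\zeta$, by the implicit function theorem. Stationarity gives $\nabla_\zeta\widehat W=\nabla_\zeta W_1(y_*,w)$. By (29), this differs from $\nabla_\zeta W_1(\tilde v,w)$ by less than $0.5\,\mu\varepsilon\omega$. The second inequality now follows from (11).

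For the third, note that $|y_0-y_*|^2\le(1.006\,\mu e^L)^2\le2.04\,\mu\Lambda$. Each step reduces the distance to $y_*$ by the factor $3.1\Lambda$, and $\Phi(y_N)-\Phi(y_*)\le1.016\,|y_N-y_*|^2$. ∎

## 4. APPLICATION TO THE SUN AND JUPITER

We first compare with known results. For $h=0$ the error in (14) vanishes. Equation (17) gives $|\tilde v||P|=2k$, so

$$c\,\tau_{grav}=k\ln\frac{r_2|\vec q_2|^2}{r_1|\vec q_1|^2}+\tfrac12\big(r_2|\vec q_2|^2-r_1|\vec q_1|^2\big).$$

This is the monopole solution of Linet & Teyssandier (2016) for a distant source, written in terms of the two deflections.

For general $h$, expanding the minimum of (12) gives

$$\widehat W=W_1-\tfrac14|\nabla_vW_1|^2+\tfrac18\nabla_vW_1\cdot(\nabla_v^2W_1)\nabla_vW_1+\dots \tag{30}$$

The monopole part is $-k\ln u-k^2/u+k^3/u^2-\dots$. Its second term is the enhanced term of the conventional model, and its third agrees with Linet & Teyssandier (2013). The full series also contains the enhanced couplings among all the multipoles.

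The order of the error cannot be improved for this formula. Take $h=\varepsilon/r$ and a radial ray with $\theta=\pi$, so that $d=r$. Then

$$W=-k\ln2r+\int_r^\infty\Big[\Big(1+\frac{2k}\rho+\frac\varepsilon{\rho^2}\Big)^{1/2}-1-\frac k\rho\Big]d\rho,\qquad W_1(y,0)=-k\ln|y|^2+\frac\varepsilon{|y|^2}.$$

The terms proportional to $k\varepsilon$ in $W$ and $\widehat W$ are $-k\varepsilon/4r^2$ and $-k\varepsilon/2r^2$. For $\varepsilon\ll kd$, the error is therefore $\mu\varepsilon/4d$ to leading order.

Now take $\gamma=1$ and a body of radius $R$, quadrupole coefficient $J_2$, symmetry axis $\vec n$ and angular momentum $\vec S$. We model it by

$$h=\frac{15m^2}{2r}-kJ_2R^2\,\frac{3(\vec n\cdot\vec x)^2-r^2}{r^4}-\frac{4G}{c^3}\,\frac{\vec p\cdot(\vec S\times\vec x)}{r^2}. \tag{31}$$

The integral (6) is then elementary:

$$W_1=-k\ln u+\frac{15m^2}4\,\frac{\pi-\theta}{r\sin\theta}+\frac{kJ_2R^2}2(\vec n\cdot\nabla)^2\ln u+\frac{2G}{c^3}\,\frac{\vec s\cdot(\vec S\times\vec x)}{ru}.$$

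The function $[3(\vec n\cdot\vec x)^2-r^2]/r^4$, its gradient and its Hessian are bounded by $2/r^2$, $4/r^3$ and $12/r^4$. So (3) holds for any

$$\varepsilon\ge\frac{15}2m^2+\frac{20}3\,\frac{kJ_2R^2}d+4.04\,\frac{GS}{c^3}.$$

Further multipoles and higher metric terms are included by adding their contributions to $W_1$ and to $\varepsilon$.

Table 1 evaluates the bounds for the model (31). It takes $d=R$, which covers every ray that clears the body, and the greatest distance of the body from the Earth.

**Table 1.** Parameters and error bounds.

| | Sun | Jupiter |
|---|---|---|
| $m$ (m) | 1477 | 1.41 |
| $R$ (m) | $6.96\times10^8$ | $7.149\times10^7$ |
| $J_2$ | $2.2\times10^{-7}$ | 0.0147 |
| $S$ (kg m² s⁻¹) | $1.9\times10^{41}$ | $4.5\times10^{38}$ |
| $r$ (m) | $1.52\times10^{11}$ | $9.7\times10^{11}$ |
| $\varepsilon$ (m²) | $2.2\times10^7$ | $2.0\times10^7$ |
| $\mu$ | $4.25\times10^{-6}$ | $5.12\times10^{-8}$ |
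| $\Lambda$ | $9.3\times10^{-4}$ | $7.0\times10^{-4}$ |
| Delay error, any baseline (fs) | 8.1 | 0.9 |
| Delay error, $b\le12\,750$ km (fs) | 0.22 | 0.23 |
| Deflection error (nanoarcsec) | 1.1 | 1.1 |

Two iterations of (12) leave an additional error below $10^{-9}$ m per station.

The terms non-linear in the multipoles can exceed these bounds. For a grazing ray in Jupiter's equatorial plane, the second term of (30) contains $-\frac12r(2kJ_2/R)^2$. At 6 au this is 2 fs, against a bound of 0.43 fs for one station. A treatment linear in $J_2$ omits this term.

## 5. CONCLUSION

The equivalence between VLBI delay and light deflection extends beyond a point mass, a short baseline and the first order in $G$. In a weak stationary field satisfying (3), the straight-line delay remains valid once it is evaluated at the displaced station and the term $\frac12r|\vec q|^2$ is added. The remaining error in light path is at most $9\mu\varepsilon/d$ per station, and this order is sharp.

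The relation (14) holds at any distance, including the focal region of the solar gravitational lens. The predictive form (15) needs $\Lambda\le1/200$, which Table 1 shows is met from the Earth.

The results concern propagation in vacuum from an infinitely distant source past one stationary body. A uniformly moving body can be treated in its rest frame. Couplings between different bodies, plasma, the atmosphere and the transformation to the geocentric frame are not covered by the bounds and must be modelled separately.
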